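\documentclass[a4paper,leqno,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\crs}{cr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\bb}{\mathfrak B}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On a conjecture of Lehrer and Zhang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be an orthogonal space of dimension $m$ over a field $K$ with
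$\ch K\neq2$, and let $n>m$. Lehrer and Zhang conjectured that their
element $E_{[(m+1)/2]}$ always generates the annihilator of
$V^{\otimes n}$ in the Brauer algebra $\bb_n(m)$, and this assertion
is the main theorem of a paper of Hu and Xiao. We show that it is
false as stated, the first counterexample being $m=5$, $n=6$,
$\ch K=3$. We then give a short, self-contained proof in every case in
which it is true: it holds if and only if $\ch K=0$ or
$\ch K>(m+1)/2$. The proof uses neither representation theory nor the
fundamental theorems of invariant theory. It also yields an integral
basis of the annihilator consisting of diagrammatic minors.
\end{abstract}

\section{Introduction}

Fix positive integers $m$ and $n$. A Brauer $n$-diagram is a perfect
matching of $2n$ vertices placed in two rows. Reading from left to
right, we call the top vertices $1,\dots,n$ and the bottom vertices
$1^-,\dots,n^-$, and we identify $r^-$ with the integer $2n+1-r$. Over
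a commutative ring $R$, these diagrams form a basis of the Brauer
algebra $\bb_n(m)_R$ of \cite{Br}. The product $DD'$ is formed by
stacking $D$ on top of $D'$ and replacing each closed loop by a factor
$m$. An edge is horizontal if its ends lie in the same row. The
diagrams with no horizontal edge form the symmetric group $\Sym_n$,
and the other diagrams span a two-sided ideal $\bb_n^{(1)}$. We write
$\gen{x,y,\dots}$ for the two-sided ideal generated by $x,y,\dots$.

Let $K$ be a field with $\ch K\neq2$, and let $V$ be a $K$-vector
space of dimension $m$ with a non-degenerate symmetric bilinear form.
Place permutations and contractions make $V^{\otimes n}$ a right
module over $\bb_n(m):=\bb_n(m)_K$. Denote this representation by
$\varphi$. Describing $\Ker\varphi$ amounts to the second fundamental
theorem of invariant theory for $O(V)$, which in arbitrary odd
characteristic is due to De Concini and Procesi \cite{DP}. Gavarini
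\cite{Ga} described the kernel by diagrammatic minors. Integral bases
were constructed by Doty and Hu \cite{DH} and by Bowman, Enyang and
Goodman \cite{BEG}. The kernel is zero for $n\leq m$, so throughout
the paper we assume $n>m$, and we put
\[
N:=m+1,\qquad h:=[N/2].
\]

Lehrer and Zhang \cite[Definition 4.2]{LZ1} singled out certain
elements of the kernel. We use the description of them in
\cite[Definition 1.1 and Remark 2.3]{HX}.\footnote{Statements in
\cite{DN,HX,LZ1,LZ2,SS} are numbered as in the arXiv versions.}
For a diagram $D$, let $f(D)$ count the horizontal edges in the top
row, and let $\crs(D)$ count the crossings, that is, the pairs of
edges $\{a,c\},\{b,d\}$ with $a<b<c<d$. Set
$\sign(D):=(-1)^{f(D)+\crs(D)}$. On $\Sym_n$ this is the usual sign.

\begin{definition}\label{dfnE}
Let $\beta_0:=\{\{r,r^-\}\mid N<r\leq n\}$. For $0\leq i\leq N$ put
\[
S_i:=\{1,\dots,i\}\cup\{(i+1)^-,\dots,N^-\},\qquad
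E_i:=\sum_D\sign(D)D,
\]
where $D$ runs over the diagrams which contain $\beta_0$ and whose
other edges each have exactly one end in $S_i$.
\end{definition}

Keeping only the permutations in this sum, we get
\begin{equation}\label{top}
E_i\equiv
\sum_{w\in\Sym_{\{1,\dots,i\}}\times\Sym_{\{i+1,\dots,N\}}}\sign(w)w
\pmod{\bb_n^{(1)}}.
\end{equation}

Lehrer and Zhang showed that every $E_i$ lies in $\Ker\varphi$, and
that $\Ker\varphi=\gen{E_h}$ if $\ch K=0$ or $\ch K>2(m+1)$
\cite[Theorems 4.3 and 9.4]{LZ1}. The range $\ch K\geq m+2$ is treated
in \cite[\S7]{LZ2}. They conjectured in \cite[Remark 9.5]{LZ1} that
$\ch K\neq2$ is enough, and Hu and Xiao state this as their main
result \cite[Theorem 1.3]{HX}. However, the statement is false in that
generality.

\begin{example}\label{counter}
Let $m=5$, $n=6$ and $\ch K=3$, so that $h=3$. The group
$G=PGL_2(\F_5)$, of order $120$, acts sharply $3$-transitively on the
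six points of the projective line. Regard it as a subgroup of
$\Sym_6$. Define a linear form $\mu$ on $\bb_6(5)$ by
$\mu(D)=\sign(D)$ for $D\in G$, and $\mu(D)=0$ for all other diagrams.

For diagrams $D,D'$ we have $\mu(DE_3D')=0$ unless both are
permutations. If both are, then by \eqref{top} the value is, up to
sign, the number of elements of $G$ which carry one given $3$-element
set onto another. This number is $3!$, which is zero in $K$. So $\mu$
vanishes on $\gen{E_3}$. But $\mu(E_2)$ is the order of the stabilizer
in $G$ of a $2$-element set, namely $120/15=8\neq0$. Thus $E_2$ lies
in $\Ker\varphi$ and not in $\gen{E_3}$.
\end{example}

Remark \ref{gap} locates the faulty step in \cite{HX}. Our main result
decides the question for every $K$, $m$ and $n$.

\begin{theorem}\label{main}
Suppose that $\ch K\neq2$ and $n>m$. Then
$\Ker\varphi=\gen{E_{[(m+1)/2]}}$ if and only if $\ch K=0$ or
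$\ch K>(m+1)/2$.
\end{theorem}

In particular the conjecture is true for $m\leq4$, and it fails in
characteristic $3$ for every $m\geq5$. What remains true in all
characteristics other than $2$ is the equality
$\Ker\varphi=\gen{E_0,\dots,E_h}$ of \cite[Theorem 3.8]{HX}, which we
reprove on the way.

The argument of \cite{LZ1} starts from the second fundamental theorem
and uses the semisimple representation theory of symmetric groups.
That of \cite{HX} uses the basis of \cite{DH}, Murphy and seminormal
bases, and a dimension count. We need none of these. One triangularity
argument shows that minors span the kernel, and gives as a byproduct a
characteristic-free basis of minors, as asked for in \cite[\S1]{HX}.
One linear relation among minors then gives
$(i+1)!\,E_i\in\gen{E_{i+1}}$ for $i<h$.

Several ingredients have earlier sources, although we prove everything
that we use. Theorem \ref{basis} is a multilinear form of Conca's
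Gr\"obner basis theorem for the minors of a symmetric matrix
\cite{Co}; compare the straightening algorithm of Baik and Rains
\cite{BR}. The idea of proving such results by decomposing a poset is
due to Sturmfels and Sullivant \cite[\S4]{SS}, and the colouring we
use is Mirsky's \cite{Mi}. Moving a vertex from one row to the other,
as in Theorem \ref{allE}, is a standard operation in the Brauer
category \cite{LZ2}. Lemma \ref{kron} is Kronecker's relation
\cite{Kr}, and \eqref{invert} inverts a set-inclusion matrix of the
kind studied in \cite{Go}. Closest to the negative half of Theorem
\ref{main} is the observation of Doty and Nyman \cite[Example 7.4]{DN}
that their description of the annihilator of a permutation module as a
cell ideal can fail in the non-semisimple case. Counting modulo a
prime against a sharply transitive set, as in Example \ref{counter},
is used for another purpose in \cite{MN}.

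Section 2 introduces the minors. In Section 3 we determine the
annihilator over any commutative ring, and in Section 4 we deduce
Theorem \ref{main}.

\section{Minors in the Brauer algebra}

We first write the action in coordinates. A \emph{colouring} is a map
$\kappa:\{1,\dots,2n\}\to\{1,\dots,m\}$. A diagram \emph{fits}
$\kappa$ if the two ends of each of its edges have the same colour.
Extending scalars does not affect whether an element annihilates
$V^{\otimes n}$, so, as $\ch K\neq2$, we may compute in an orthonormal
basis $v_1,\dots,v_m$. In such a basis the coefficient of
$v_{\kappa(1^-)}\otimes\dots\otimes v_{\kappa(n^-)}$ in
$(v_{\kappa(1)}\otimes\dots\otimes v_{\kappa(n)})D$ is $1$ if $D$ fits
$\kappa$, and $0$ otherwise. Hence $x=\sum_Dx_DD$ lies in
$\Ker\varphi$ if and only if
\begin{equation}\label{ker}
\sum_{D\text{ fits }\kappa}x_D=0\qquad\text{for every colouring }\kappa.
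\end{equation}
For a commutative ring $R$, let $I_R$ be the set of solutions of
\eqref{ker} in $\bb_n(m)_R$. It is a two-sided ideal, being the
annihilator of $(R^m)^{\otimes n}$ under the action given by the same
matrices, and $I_K=\Ker\varphi$. Unless another ring is named, we work
over $R$.

For a sequence of distinct integers, let $\varepsilon$ be $+1$ or $-1$
according as its number of inversions is even or odd.

\begin{definition}
Let $L$ be a set of $2N$ vertices, $\beta$ a perfect matching of the
remaining vertices, and $S=\{a_1,\dots,a_N\}$ an $N$-element subset of
$L$. The associated \emph{minor on $L$} is
\[
\Delta_\beta(S):=\sum_{(b_1,\dots,b_N)}
\varepsilon(a_1,b_1,\dots,a_N,b_N)\,
\bigl(\beta\cup\{\{a_1,b_1\},\dots,\{a_N,b_N\}\}\bigr),
\]
where $(b_1,\dots,b_N)$ runs over the orderings of $L\setminus S$.
\end{definition}

Permuting the pairs $(a_k,b_k)$ does not change $\varepsilon$, so the
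ordering of $S$ is immaterial. Reversing one pair changes the sign. In
particular $\Delta_\beta(L\setminus S)=\pm\Delta_\beta(S)$. For any
one ordering $(b_1,\dots,b_N)$ of $L\setminus S$ we have
\begin{equation}\label{det}
\Delta_\beta(S)=\pm\sum_{w\in\Sym_N}\sign(w)\,
\bigl(\beta\cup\{\{a_k,b_{w(k)}\}\mid1\leq k\leq N\}\bigr).
\end{equation}
It follows that every permutation of the $2n$ vertices takes minors to
minors, up to sign.

\begin{lemma}\label{minor}
Every minor lies in $I_R$, and $E_i=\pm\Delta_{\beta_0}(S_i)$ for
$0\leq i\leq N$.
\end{lemma}

\begin{proof}
For the element \eqref{det}, the sum in \eqref{ker} is zero if some
edge of $\beta$ has ends of different colours. Otherwise it is
$\pm\det(\delta_{\kappa(a_k),\kappa(b_l)})_{k,l}$, and this matrix has
two equal rows because $N>m$.

The same diagrams $D$ occur in $E_i$ and in $\Delta_{\beta_0}(S_i)$.
For such a $D$ we count the inversions of $(a_1,b_1,\dots,a_N,b_N)$.
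Two pairs have an odd number of inversions between them exactly when
their edges cross, and the edges of $\beta_0$ cross nothing. Within a
pair, $a_k>b_k$ exactly when $b_k\in\{i+1,\dots,N\}$ and $a_k$ is in
the bottom row. This happens $N-i-f(D)$ times. So the coefficient of
$D$ in $\Delta_{\beta_0}(S_i)$ is $(-1)^{N-i}\sign(D)$.
\end{proof}

\begin{lemma}\label{kron}
If $T\subseteq L$ and $|T|=N+1$, then
$\sum_{t\in T}\Delta_\beta(T\setminus\{t\})=0$.
\end{lemma}

\begin{proof}
A diagram occurring in the sum has exactly one edge $\{t,t'\}$ inside
$T$. It occurs in the terms indexed by $t$ and $t'$ and in no other.
Its two coefficients differ by the reversal of the pair $(t,t')$, so
they cancel.
\end{proof}

\section{The annihilator of tensor space}

In this section we find first a basis and then ideal generators for
$I_R$. Write edges as pairs $(a,b)$ with $a<b$, and order them
partially by
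\[
(a,b)\prec(a',b')\quad\Longleftrightarrow\quad a<a'\text{ and }b<b'.
\]
Two edges of a diagram are incomparable exactly when they are nested.
The \emph{weight} of a matching $D$ is $\wt(D):=\sum_{(a,b)\in D}ab$.

Call a diagram $D$ \emph{long} if it contains a chain
$(a_1,b_1)\prec\dots\prec(a_N,b_N)$. For each long $D$ choose one such
chain, let $\beta$ consist of the other edges of $D$, and put
$\Delta_D:=\Delta_\beta(\{a_1,\dots,a_N\})$. The rearrangement
inequality gives $\sum_ka_kb_{w(k)}<\sum_ka_kb_k$ for $w\neq1$, so
\begin{equation}\label{lead}
\Delta_D=\pm D+(\text{a combination of diagrams of smaller weight}).
\end{equation}

\begin{theorem}\label{basis}
The minors $\Delta_D$, for $D$ long, form an $R$-basis of $I_R$.
\end{theorem}

\begin{proof}
They lie in $I_R$ by Lemma \ref{minor} and are independent by
\eqref{lead}. Let $0\neq x\in I_R$, and let $D$ have the largest
weight among the diagrams with $x_D\neq0$. It is enough to show that
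every such $D$ is long. Indeed, by \eqref{lead} we can then remove
them all by subtracting multiples of the $\Delta_D$, and conclude by
induction on the weight.

Suppose that $D$ is not long. Colour both ends of each edge of $D$ by
the number of edges in a longest chain of $D$ ending at that edge.
This is a colouring $\kappa$ with values in $\{1,\dots,m\}$. The
diagram $D$ fits $\kappa$, and its edges of any one colour are
pairwise nested. For $a<b<c<d$ we have
\[
ad+bc<ac+bd<ab+cd.
\]
So among the perfect matchings of a given set of integers, the one
whose edges are pairwise nested is the only one of least weight.
Applying this to each colour class, we see that every other diagram
$D'$ which fits $\kappa$ has $\wt(D')>\wt(D)$, and therefore
$x_{D'}=0$. Now \eqref{ker} reads $x_D=0$, a contradiction.
\end{proof}

\begin{lemma}\label{balanced}
Suppose that $L$ has $N$ vertices in each row and that $S$ has $i$
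vertices in the top row. Then $\Delta_\beta(S)\in\gen{E_i}$.
\end{lemma}

\begin{proof}
Left and right multiplication by $\Sym_n$ permute the top and the
bottom vertices. We may therefore assume that
$L=\{1,\dots,N,1^-,\dots,N^-\}$ and $S=S_i$. Then
$\Delta_\beta(S_i)=\Delta_{\beta_0}(S_i)D=\pm E_iD$, where $D$
consists of $\beta$ and the edges $\{r,r^-\}$ with $r\leq N$.
\end{proof}

\begin{theorem}\label{allE}
For every commutative ring $R$ we have $I_R=\gen{E_0,\dots,E_h}$.
\end{theorem}

\begin{proof}
By Lemma \ref{minor} and Theorem \ref{basis}, we need only show that
every minor $\Delta=\Delta_\beta(S)$ lies in $\gen{E_0,\dots,E_h}$.
Let $L$ have $q$ vertices in the top row. We use induction on $|q-N|$.
If $q=N$, then one of $S$ and $L\setminus S$ has at most $h$ top
vertices, and Lemma \ref{balanced} applies.

If $q>N$, then $\beta$ covers more bottom vertices than top vertices,
so it has an edge $\{u^-,v^-\}$ in the bottom row. Choose a top vertex
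$z\in L$, and interchange the vertices $z$ and $u^-$ in every diagram
of $\Delta$. The result $\Delta'$ is, up to sign, a minor on a set
with $q-1$ top vertices. Let $e$ be the diagram with edges $\{u,v\}$,
$\{u^-,v^-\}$ and $\{r,r^-\}$ for $r\neq u,v$. The interchange
replaces two edges $\{y,z\},\{u^-,v^-\}$ of each diagram by
$\{y,u^-\},\{z,v^-\}$. Right multiplication by $e$ restores them and
creates no loop. Thus $\Delta=\Delta'e$, and the induction hypothesis
applies. The case $q<N$ is the same with the two rows exchanged.
\end{proof}

\section{Proof of Theorem \ref{main}}

We treat the two implications in turn. The first rests on the
following lemma.

\begin{lemma}\label{step}
If $0\leq i<h$, then $(i+1)!\,E_i\in\gen{E_{i+1}}$.
\end{lemma}

\begin{proof}
Put $\Omega:=\{1,\dots,2i+1\}\subseteq\{1,\dots,N\}$,
$A_0:=\{1,\dots,i\}$ and $B:=\{(i+1)^-,\dots,N^-\}$. Below, $A$ and
$C$ denote subsets of $\Omega$ with $|A|=i$ and $|C|=i+1$. Set
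$g(A):=\Delta_{\beta_0}(A\cup B)$, so that $g(A_0)=\pm E_i$. Apply
Lemma \ref{kron} to $T=C\cup B$. The terms with $t\in B$ lie in
$\gen{E_{i+1}}$ by Lemma \ref{balanced}, and hence so does
$\sum_{A\subset C}g(A)$. Writing $j(C):=|A_0\setminus C|$, it remains
to check that
\begin{equation}\label{invert}
\sum_C(-1)^{j(C)}\,j(C)!\,(i-j(C))!\sum_{A\subset C}g(A)
=(i+1)!\,g(A_0).
\end{equation}
A set $A$ with $|A_0\setminus A|=j$ lies in $i+1-j$ sets $C$ with
$j(C)=j$, in $j$ sets $C$ with $j(C)=j-1$, and in no others. So the
coefficient of $g(A)$ on the left is $(i+1)!$ if $j=0$, and otherwise
it is
\[
(-1)^j\bigl((i+1-j)\,j!\,(i-j)!-j\,(j-1)!\,(i-j+1)!\bigr)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
If $\ch K=0$ or $\ch K>N/2$, then $h!$ is invertible in $K$. Lemma
\ref{step} gives
$\gen{E_0}\subseteq\gen{E_1}\subseteq\dots\subseteq\gen{E_h}$, and so
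$\Ker\varphi=\gen{E_h}$ by Theorem \ref{allE}.
\end{proof}

For the converse we separate the two ideals over $\Z$ by a
divisibility property. Let $J$ be the ideal of $\bb_n(m)_\Z$ generated
by $E_h$.

\begin{lemma}\label{form}
Let $p\leq h$ be an odd prime. There are a $\Z$-linear map
$\theta:\bb_n(m)_\Z\to\Z$ and an element $x_0\in I_\Z$ such that
\[
\theta(I_\Z)\subseteq p\Z,\qquad \theta(J)\subseteq p^2\Z,\qquad
\theta(x_0)\notin p^2\Z.
\]
\end{lemma}

\begin{proof}
Put $k:=h-p$. Divide $\{1,\dots,n\}$ into the $k$ pairs
$\{1,2\},\dots,\{2k-1,2k\}$ and the remaining set $U$. Let
$H\cong(\Sym_2)^k\times\Sym_U$ be the subgroup of $\Sym_n$ preserving
each of these sets. Define $\theta(w):=\sign(w|_U)$ for $w\in H$, and
$\theta(D):=0$ for all other diagrams. Then
$\chi(w):=\sign(w)\theta(w)$ is a character of $H$. It is trivial on
$\Sym_U$, and equals $-1$ on the transposition of each pair.

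For disjoint $A,B\subseteq\{1,\dots,n\}$, let $\sigma(A,B)$ be the sum
of $\chi$ over the group $H\cap(\Sym_A\times\Sym_B)$. If $A$ or $B$
contains one of the $k$ pairs, then $\chi$ is non-trivial on this
group and $\sigma(A,B)=0$. Otherwise the group is
$\Sym_{A\cap U}\times\Sym_{B\cap U}$, and
\begin{equation}\label{sigma}
\begin{gathered}
\sigma(A,B)=|A\cap U|!\,|B\cap U|!,\\
|A\cap U|\geq|A|-k,\qquad|B\cap U|\geq|B|-k.
\end{gathered}
\end{equation}

The map $\theta$ vanishes on $\bb_n^{(1)}$. Modulo $\bb_n^{(1)}$, the
ideal $\gen{E_i}$ is spanned by the elements $uE_iv$ with
$u,v\in\Sym_n$. By \eqref{top}, each of these is congruent to
$\pm\sum\sign(w)w$, summed over a coset $d(\Sym_A\times\Sym_B)$ with
$|A|=i$ and $|B|=N-i$. If the coset misses $H$, then
$\theta(uE_iv)=0$. If not, we may take $d\in H$, and then
$\theta(uE_iv)=\pm\sigma(A,B)$.

For $i\leq h$ we have $|B|-k\geq h-k=p$, so $p$ divides $\sigma(A,B)$.
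By Theorem \ref{allE} this gives $\theta(I_\Z)\subseteq p\Z$. For
$i=h$ we also have $|A|-k=p$, so $\theta(J)\subseteq p^2\Z$.

Finally, split $\{1,\dots,N\}$ into sets $A$ and $B$ with $|A|=h-1$ in
such a way that each of the $k$ pairs meets both. Let $x_0$ be the
conjugate of $E_{h-1}$ by a permutation carrying $\{1,\dots,h-1\}$ to
$A$ and $\{h,\dots,N\}$ to $B$. By \eqref{sigma},
\[
\theta(x_0)=\sigma(A,B)=(p-1)!\,(p+1+N-2h)!.
\]
Since $p+1+N-2h\leq p+2<2p$, this is not divisible by $p^2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}]
Let $\ch K=p$ with $2<p\leq N/2$, and take $\theta$ and $x_0$ from
Lemma \ref{form}. Suppose that $\Ker\varphi=\gen{E_h}$. Then the image
of $x_0$ in $\bb_n(m)$ is a $K$-linear combination of the elements
$DE_hD'$, where $D,D'$ are diagrams. All these vectors have
coordinates in $\F_p$, so the coefficients can be chosen in $\F_p$.
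Lifting them to $\Z$, we obtain $x_0=y+px$ with $y\in J$ and
$x\in\bb_n(m)_\Z$. The element $px=x_0-y$ satisfies \eqref{ker} over
$\Z$, and therefore $x\in I_\Z$. Hence
$\theta(x_0)=\theta(y)+p\,\theta(x)\in p^2\Z$, a contradiction.
\end{proof}

\begin{remark}\label{gap}
Let $X_\lambda$ be the sum of the elements of the Young subgroup
$\Sym_\lambda$. The proof in \cite{HX} depends on
\cite[Theorem 4.10]{HX}, according to which, for $\ch K\neq2$, the
ideal of $K\Sym_n$ generated by $X_{(n-a,a)}$ contains $X_{(n-b,b)}$
whenever $b\leq a\leq n/2$. Example \ref{counter}, with the signs
omitted, refutes this for $n=6$, $a=3$, $b=2$ and $\ch K=3$. That
theorem is derived from \cite[Lemma 4.9]{HX}. For $\lambda=(2,1)$ and
$s_r=(r,r+1)$, part (1) of the lemma asserts that
\[
(1+s_1)s_2(1-s_1)\equiv2(1+s_1)s_2\pmod{\Z X_{(3)}}.
\]
The difference of the two sides is $-(1+s_1)s_2(1+s_1)$. It involves
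exactly four of the six elements of $\Sym_3$, so it is not a multiple
of $X_{(3)}$.
\end{remark}

\end{document}
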